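\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ur}{\underline{r}}
\newcommand{\uxi}{\underline{\xi}}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The translative formula for osculating sets]{The translative integral formula for osculating sets of positive reach}
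\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hug and Rataj represented the mixed curvature measures of $q$ sets with positive reach in $\R^d$ by generalized principal curvatures. Their theorem assumes that these measures are locally finite. The translative integral formula in which the measures occur has been known under the further assumption that almost no translates of the sets osculate. We determine how far the two assumptions can be removed. The formula for the curvature measure of order $k$ holds for all sets with positive reach, whenever its right-hand side converges absolutely, if and only if $d-k\le 6$ for $q=2$, and $d-k\le5$ for $q\ge3$. It holds in every dimension if all sets but one are Lipschitz domains. Local finiteness of the right-hand side is automatic if and only if $d-k\le3$.
\end{abstract}

\maketitle

\section{Introduction}

A closed set $X\subset\R^d$ has {\it positive reach} if, for some $r>0$, every point at distance less than $r$ from $X$ has a unique nearest point in $X$. The supremum of these $r$ is $\reach X$. The volume of a local parallel set of $X$ is then a polynomial in the radius. Its coefficients define the {\it curvature measures} $C_0(X,\cdot),\dots,C_{d-1}(X,\cdot)$, which are signed measures on $\R^d\times S^{d-1}$ (Federer \cite{F59}, Z\"ahle \cite{Z86}). Hug, Last and Weil \cite{HLW} showed that this construction applies to every closed set $Z$, if along each normal the radius is kept so small that the foot point remains the nearest point. We write $C_k(Z,\cdot)$ also for these more general measures, which are often called support measures. They are needed here because an intersection of sets with positive reach need not have positive reach.

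The principal kinematic formula holds for arbitrary sets with positive reach, since almost every rigid motion brings them into general position. Translations alone do not have this effect. Let $X_1,\dots,X_q\subset\R^d$ have positive reach, where $q,d\ge2$. For $z=(z_2,\dots,z_q)\in\R^{(q-1)d}$ and $x\in\R^d$ put
$$Z(z):=X_1\cap(X_2+z_2)\cap\dots\cap(X_q+z_q),\qquad x^z:=(x,x-z_2,\dots,x-z_q).$$
For $k\in\{0,\dots,d-1\}$, the {\it translative integral formula} is the identity
\begin{equation}\label{TIF}
\int_{\R^{(q-1)d}}\int h(x^z,u)\,C_k(Z(z),d(x,u))\,dz=\sum_{\ur\in R_k}\int h\,dC_{\ur}.
\end{equation}
Here $h$ is a Borel function on $\R^{qd}\times S^{d-1}$, the set $R_k$ consists of all $\ur\in\{0,\dots,d\}^q$ with $r_1+\dots+r_q=(q-1)d+k$, and $C_{\ur}=C_{\ur}(X_1,\dots,X_q;\cdot)$ are the {\it mixed curvature measures}.

For convex bodies and functions $h$ not depending on $u$, the formula goes back to Schneider and Weil \cite{SW86} and Weil \cite{W90}. Rataj and Z\"ahle \cite{RZ95} obtained it for two sets with positive reach, and Rataj \cite{R97} for $q$ sets. Hug and Rataj \cite[Theorem~3.1]{HR} then expressed $C_{\ur}$ as an integral of generalized principal curvatures, which had previously been done for $q=2$ and for convex bodies. This theory rests on two assumptions:
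\begin{itemize}
\item[(F)] the total variations of the mixed curvature measures are locally finite;
\item[(N)] for almost all $z$, the sets $X_1,X_2+z_2,\dots,X_q+z_q$ do not osculate.
\end{itemize}
The representation in \cite{HR} is stated under (F). Formula \eqref{TIF} is proved under (F) and (N), also in the later accounts \cite[Theorem~6.10]{RZ19} and \cite{R20}. Both assumptions hold for convex sets, and for arbitrary sets with positive reach after almost all rotations \cite{HR}. Neither holds in general. An example in \cite{RZ02} satisfies (N) but not (F). Condition (N) fails in $\R^4$ for a hyperplane and the graph of a $C^2$ function on $\R^3$ whose critical values fill an interval \cite{Wh}.

In the present paper we ask whether the curvature integrals of \cite{HR} yield \eqref{TIF} for {\it all} sets with positive reach, as soon as the integrals on the right exist. The answer depends on $d-k$. It is positive for $d-k\le5$, and for $d-k=6$ if $q=2$. It is negative in all other cases. In particular, in $\R^7$ there are two submanifolds with positive reach whose mixed curvature measures all vanish, although a set of translates of positive measure meet in exactly one point. We also find all orders $\ur$ for which local finiteness is automatic. It follows that for $k\ge d-3$ no assumption on the sets is needed.

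Osculation may occur on a set of translations of positive measure, so we have to show that it contributes no curvature. If the osculation is one-dimensional, we do this by differentiating the distance from a point to $Z(z)$ with respect to $z$. The idea is borrowed from optimization, where Clarke \cite{C76} used differentiability of the value function to obtain Lagrange multipliers for almost all perturbations of the constraints. The remaining points of osculation are controlled by an endpoint estimate of Sard type, whose proof uses density points as in Bates \cite{B93}. The counterexamples adapt Kaufman's map of rank one from a cube onto a square \cite{K79}; see \cite{B92} for smoother singular maps. The additional property we need is that the two components of the map can be translated against each other.

Section~2 contains notation, four auxiliary lemmas and the definition of the mixed curvature measures. In Section~3 we state the main result (Theorem~\ref{Main}), discuss local finiteness, and show that the range of dimensions is optimal. The main result is proved in Section~4.

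\section{Preliminaries}

We write $\Ha^s$ for Hausdorff measure, $\Ha^s_\infty$ for Hausdorff content, $\kappa_n$ for the volume of the unit ball in $\R^n$, and $\omega_n:=n\kappa_n$. The notation $a\lesssim b$ means $a\le cb$ with a constant $c$ that does not depend on the running parameters. The area and coarea formulas on rectifiable sets are used as in \cite[\S3.2.20--3.2.23]{F69}.

We recall some facts from \cite[Theorems~4.8 and 4.10]{F59}. Suppose that $X$ has positive reach at $x\in X$. Then $\Tan(X,x)$ and $\Nor(X,x)$ are mutually dual closed convex cones, the nearest point map $\Pi_X$ is continuous near $x$, and
\begin{equation}\label{curve}
\Pi_X(x+sv)=x+sv+o(s)\quad\text{as } s\downarrow0,\qquad v\in\Tan(X,x).
\end{equation}
If $\reach X>\rho>0$, then $\{(x,w):x\in X,\ w\in\Nor(X,x)\}$ is closed and
\begin{equation}\label{reach}
w\cdot(x'-x)\le\frac{|w|\,|x'-x|^2}{2\rho},\qquad x,x'\in X,\ w\in\Nor(X,x).
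\end{equation}
If in addition $E$ is a linear subspace with $\Nor(X,x)\cap E^\perp=\{0\}$, then $Y:=X\cap(x+E)$ has positive reach at $x$, and
\begin{equation}\label{section}
\Nor(Y,x)=\Nor(X,x)+E^\perp.
\end{equation}

Now let $Z\subset\R^d$ be any closed set. For $(x,u)\in Z\times S^{d-1}$ put
$$\delta(Z,x,u):=\sup\{s\ge0:\dist(x+su,Z)=s\},$$
and let $\nor Z$ be the set of pairs with $\delta(Z,x,u)>0$. The following is taken from \cite[Section~2]{HLW}. The set $\nor Z$ is countably $(d-1)$-rectifiable. At $\Ha^{d-1}$-almost every $(x,u)\in\nor Z$ there are principal curvatures $k_i\in(-\infty,\infty]$ and principal directions $a_i$, $i=1,\dots,d-1$, the latter forming an orthonormal basis of $u^\perp$. We put
$$\alpha_i:=(1+k_i^2)^{-1/2},\qquad \beta_i:=k_i(1+k_i^2)^{-1/2},$$
with $(\alpha_i,\beta_i)=(0,1)$ if $k_i=\infty$. The vectors $(\alpha_ia_i,\beta_ia_i)$ form an orthonormal basis of the approximate tangent space of $\nor Z$, and
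\begin{equation}\label{Ck}
C_k(Z,A)=\frac1{\omega_{d-k}}\int_{A\cap\nor Z}\ \sum_{|I|=d-1-k}\ \prod_{i\in I}\beta_i\prod_{i\notin I}\alpha_i\ d\Ha^{d-1}.
\end{equation}
If $A\subset\nor Z$ is a bounded Borel set on which $\delta(Z,\cdot)>\tau>0$, then $|C_k|(Z,A)<\infty$ for all $k$, and
\begin{equation}\label{Steiner}
\Ha^d(\{x+su:(x,u)\in A,\ 0<s\le\tau\})=\sum_{k=0}^{d-1}\kappa_{d-k}\tau^{d-k}C_k(Z,A).
\end{equation}
If $\reach Z>\rho$, then $\nor Z$ is the usual unit normal bundle, it has locally finite $\Ha^{d-1}$ measure, and $\beta_i\ge-\alpha_i/\rho$.

\begin{lemma}\label{Lnull}
If $Z\subset\R^d$ is closed and $B\subset\R^d$ is a Borel set with $\Ha^k(B)=0$, then $|C_k|(Z,B\times S^{d-1})=0$.
\end{lemma}

\begin{proof}
For $k=0$ the set $B$ is empty. Let $k\ge1$. Where the integrand in \eqref{Ck} is nonzero, at least $k$ of the $\alpha_i$ are nonzero. At such a point, for some coordinate projection $p:\R^d\to\R^k$, the map $(x,u)\mapsto p(x)$ has nonzero $k$-dimensional Jacobian on $\nor Z$. Since $p(B)$ is a null set, the coarea formula shows that this Jacobian vanishes almost everywhere on $\nor Z\cap(B\times S^{d-1})$.
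\end{proof}

The next two lemmas are of a classical kind (compare \cite{B93} and \cite[Chapter~IX]{Saks}). We include their short proofs.

\begin{lemma}\label{LSard}
Let $k\ge0$ and $\ell\ge1$ be integers, let $K\subset\R^{k+2\ell}$ be compact, and let $g:K\to\R^\ell$ satisfy $|g(a)-g(b)|\lesssim|a-b|^2$. Then $\Ha^k(g^{-1}(v))=0$ for almost all $v\in\R^\ell$.
\end{lemma}

\begin{proof}
Let $Q$ range over the closed dyadic cubes of side $\epsilon$ which meet $K$, and put $o_Q:=\epsilon^{-2}\diam g(K\cap Q)\lesssim1$. Then
$$\Ha^k_\infty(g^{-1}(v))\lesssim \epsilon^k\,\#\{Q:v\in g(K\cap Q)\}.$$
Up to a constant, the integral of the right-hand side over $v$ is at most
$$\sum_Q\epsilon^{k+2\ell}o_Q^\ell=\int\sum_Qo_Q^\ell\,\I_Q(a)\,da.$$
It suffices to show that this tends to zero with $\epsilon$. The integrand is uniformly bounded, has uniformly bounded support, and tends to zero outside $K$. Let $a$ be a density point of $K$ and let $N\in\mathbb N$. For small $\epsilon$, every point of a cube $Q\ni a$ is within $\epsilon/N$ of $K$. Hence any two points of $K\cap Q$ are joined by a chain in $K$ with $N$ steps of length $\lesssim\epsilon/N$, and so $o_Q\lesssim1/N$. Dominated convergence completes the proof.
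\end{proof}

\begin{lemma}\label{LSaks}
Let $\varphi:\R\to[0,\infty]$ be any function. The set of points at which $\varphi$ is finite and has right derivative $-\infty$ is a null set.
\end{lemma}

\begin{proof}
At each such point $t$ there is an $i\in\mathbb N$ with $\varphi(t+\sigma)<\varphi(t)<i$ for $0<\sigma<1/i$. So the set is a countable union of sets $E$ on which $\varphi$ is bounded and decreasing. Extend $\varphi|_E$ to a monotone function on $\R$. The extension has a finite derivative almost everywhere, but not at a point of $E$ which is a limit of larger points of $E$. All but countably many points of $E$ are such limits.
\end{proof}

For $\ux=(x_1,\dots,x_q)\in\R^{qd}$ let $\pi\ux:=(x_1-x_2,\dots,x_1-x_q)$, so that $\pi x^z=z$.

\begin{lemma}\label{Ldet}
For $j=1,\dots,q$ let $b_{j1},\dots,b_{jd}$ be an orthonormal basis of $\R^d$. Let $A_j$ and $G_j$ be the linear maps with $A_jb_{ji}=\alpha_{ji}b_{ji}$ and $G_jb_{ji}=\gamma_{ji}b_{ji}$, where $\alpha_{ji}\ge0$ and $\gamma_{ji}\in\R$. The determinant of
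$$(\eta_1,\dots,\eta_q)\mapsto\Big(A_1\eta_1+\sum_jG_j\eta_j,\ \pi(A_1\eta_1,\dots,A_q\eta_q)\Big)$$
equals, up to sign,
$$D_0:=\sum_S\ \prod_{(j,i)\in S}\gamma_{ji}\prod_{(j,i)\notin S}\alpha_{ji}\ \Big|\bigwedge_{(j,i)\in S}b_{ji}\Big|^2,$$
where $S$ runs over all sets of index pairs. If $\gamma_{ji}\ge-c_j\alpha_{ji}$ with $c_j\ge0$ and $\sum_jc_j<1$, then $D_0\ge0$.
\end{lemma}

\begin{proof}
By continuity we may assume that all $\alpha_{ji}$ are positive. Substitute $\xi_j=A_j\eta_j$, and then take $\xi_1$ and $\pi\uxi$ as variables. The map becomes block triangular, and its determinant is, up to sign, $\prod\alpha_{ji}\cdot\det(I+\sum_jG_jA_j^{-1})$. This product is $D_0$ by the Cauchy--Binet formula. Under the last assumption, $I+\sum_jG_jA_j^{-1}$ is positive definite.
\end{proof}

\subsection{Mixed curvature measures and osculation}

Let $X_1,\dots,X_q$ be nonempty sets with reach greater than $\rho>0$. For a nonempty set $J\subset\{1,\dots,q\}$ let $S^J_+:=\{t\in(0,\infty)^J:|t|=1\}$ and
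$$\Theta_J:=\prod_{j\in J}\nor X_j\times\prod_{j\notin J}X_j\times S^J_+.$$
We equip $\Theta_J$ with the product $\nu$ of the measures $\Ha^{d-1}$, $\Ha^d$ and $\Ha^{|J|-1}$ on the respective factors. A point $\theta\in\Theta_J$ consists of $\ux$, unit normals $u_j$ for $j\in J$, and $t$. We write $\tilde u:=\sum_{j\in J}t_ju_j$. An upper index $(j)$ refers to $X_j$ at $(x_j,u_j)$.

For $\ur\in R_k$ put $J=J(\ur):=\{j:r_j<d\}$ and $m_j:=d-1-r_j$ for $j\in J$. Then $|J|+\sum_{j\in J}m_j=d-k$. On $\Theta_J$ define
\begin{equation}\label{Pr}
P_{\ur}:=\sum_{\substack{|I_j|=m_j\\ j\in J}}\ \prod_{j\in J}\Big(t_j^{m_j}\prod_{i\in I_j}\beta_i^{(j)}\prod_{i\notin I_j}\alpha_i^{(j)}\Big)\ \Big|\bigwedge_{j\in J}\Big(u_j\wedge\bigwedge_{i\in I_j}a_i^{(j)}\Big)\Big|^2,
\end{equation}
where $I_j\subset\{1,\dots,d-1\}$, and set
\begin{equation}\label{MC}
C_{\ur}(A):=\frac1{\omega_{d-k}}\int_{\Theta_J}\I_A\Big(\ux,\frac{\tilde u}{|\tilde u|}\Big)\,|\tilde u|^{-(d-k)}P_{\ur}\,d\nu .
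\end{equation}
The integrand is taken to be zero if the $u_j$ are linearly dependent. Replacing $P_{\ur}$ by $|P_{\ur}|$ gives the total variation measure $\|C_{\ur}\|$, which is always defined, and \eqref{MC} makes sense whenever $\|C_{\ur}\|(A)<\infty$.

Theorem~3.1 of \cite{HR} says that, under (F), the measures \eqref{MC} are the mixed curvature measures which were defined by means of currents in \cite{R97}. (In the arXiv version of \cite{HR} the exponent of $t_j$ is misprinted as $d-r_j$ before that theorem; the proof there gives $d-1-r_j$.) We take \eqref{MC} as the definition.

The set $M:=X_1\times\dots\times X_q$ has positive reach, and $\Nor(M,\ux)=\prod_j\Nor(X_j,x_j)$. Note that $x\in Z(z)$ if and only if $x^z\in M$. Let $\Delta:=\ker\pi$ be the diagonal of $\R^{qd}$ and let $H:=\Delta^\perp=\{\uw:w_1+\dots+w_q=0\}$. The {\it cone of osculation} at $\ux\in M$ is
$$L(\ux):=\Nor(M,\ux)\cap H.$$
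We say that $X_1,X_2+z_2,\dots,X_q+z_q$ {\it osculate} at $x\in Z(z)$ if $L(x^z)\ne\{0\}$. If they do not, then $Z(z)$ has positive reach at $x$, by \eqref{section} with $E=\Delta$.

\section{The translative formula for arbitrary sets of positive reach}

Our main result is as follows.

\begin{theorem}\label{Main}
Let $q,d\ge2$ and $k\in\{0,\dots,d-1\}$, and let $X_1,\dots,X_q\subset\R^d$ be sets with positive reach. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $q=2$ and $d-k\le6$;
\item[(b)] $q\ge3$ and $d-k\le5$;
\item[(c)] for all $j$ with at most one exception, no normal cone of $X_j$ contains a line;
\item[(d)] $q=2$ and $X_2$ is a $C^{1,1}$ hypersurface without boundary.
\end{enumerate}
Let $h$ be a Borel function which is $\|C_{\ur}\|$-integrable for every $\ur\in R_k$. Then the left-hand side of \eqref{TIF} converges absolutely, and \eqref{TIF} holds.
\end{theorem}

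The proof is given in Section~4. The bounds in (a) and (b) cannot be improved.

\begin{theorem}\label{Sharp}
\begin{enumerate}
\item[(i)] If $q\ge2$ and $d-k\ge7$, there are $C^2$ submanifolds $X_1,\dots,X_q$ of $\R^d$ with positive reach such that all measures $\|C_{\ur}\|$ vanish, whereas the left-hand side of \eqref{TIF} is positive for the indicator function of some bounded Borel set.
\item[(ii)] If $q\ge3$ and $d-k=6$, there are such submanifolds and a bounded Borel set $A$ such that $\|C_{\ur}\|(A)=0$ for all $\ur$, whereas the left-hand side of \eqref{TIF} is positive for $h=\I_A$.
\end{enumerate}
In both cases $Z(z)$ is a $k$-dimensional affine subspace for almost all $z$ which contribute to the left-hand side.
\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item The normal cones of a closed domain with Lipschitz boundary contain no line. So (c) applies, in every dimension, if all sets but one are Lipschitz domains with positive reach.
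\item Under (F), every bounded Borel function with bounded support is admissible in Theorem~\ref{Main}. The theorem then removes (N) from the known formula.
\item Wherever $Z(z)$ has positive reach, $C_k(Z(z),\cdot)$ is the classical curvature measure. Hence Theorem~\ref{Sharp} does not depend on the choice of the extension to closed sets. We do not claim a Gauss--Bonnet formula for intersections which fail to have positive reach.
\item The example in (i) satisfies (F). For the example in (ii) we only show that the mixed measures vanish on $A$. We have not decided whether, for $q\ge3$ and $d-k=6$, there is a counterexample which satisfies (F) globally.
\end{enumerate}
\end{remark}

Before proving Theorem~\ref{Sharp}, we determine when local finiteness is automatic. The sufficiency part below can also be read off from the estimate in \cite[Lemma~3.3]{HR}. The first example with infinite variation is in \cite{RZ02}.

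\begin{proposition}\label{Pfinite}
Let $\ur\in R_k$, $p:=|J(\ur)|$ and $m:=d-k-p$. The measure $\|C_{\ur}\|$ is locally finite for all $X_1,\dots,X_q$ with positive reach if and only if $p=1$ or $m\le1$.
\end{proposition}

\begin{proof}
For $p=1$ the integrand in \eqref{MC} is bounded. Let $p\ge2$. For linearly independent $u_j$, $j\in J$, let $U$ be the matrix with these columns, so that $\tilde u=Ut$. Let $\sigma$ be its smallest singular value, and let $V:=|\bigwedge_ju_j|$ be the product of all its singular values. Then $|Ut|\ge\sigma\gtrsim V$ and $|P_{\ur}|\lesssim V^2$. Evaluating $\int_{\R^p}e^{-|Uy|^2}dy$ in polar coordinates gives $\int_{S^{p-1}}|Ut|^{-p}\,dt=\omega_p/V$. Hence
$$\int_{S^J_+}|\tilde u|^{-(p+m)}|P_{\ur}|\,dt\lesssim V^{1-m}.$$
This is bounded for $m\le1$, which proves sufficiency.

Now let $p\ge2$ and $m\ge2$. Take disjoint cubes $Q_1,Q_2,\dots$ in a bounded part of $\R^{d-1}$, with volumes $c_n\to0$. Tile $Q_n$ by cubes of side $\epsilon_n\le c_n^{p+1}$. Let $\psi$ be smooth, supported in $(-\frac12,\frac12)^{d-1}$ and equal to $-|y|^2/2$ near $0$. Define $\varphi(y):=\epsilon_n^2\psi((y-y_0)/\epsilon_n)$ on the tile of $Q_n$ with centre $y_0$, and $\varphi:=0$ elsewhere. Then $\nabla\varphi$ is Lipschitz, so the subgraph $X$ of $\varphi$ has positive reach. For large $n$, the normal bundle of $X$ over $Q_n$ contains a part $\Sigma_n$ of measure $\gtrsim c_n$ on which $|u-e_d|\lesssim\epsilon_n$ and all principal curvatures lie in $[\frac12,2]$.

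Choose unit vectors $v_j$, $j\in J$, which are the vertices of a regular $(p-1)$-simplex centred at $0$. For $j\in J$ let $X_j$ be the image of $X$ under a rotation taking $e_d$ to $v_j$. For $j\notin J$ let $X_j:=\R^d$. Let the $(x_j,u_j)$ range over the rotated copies of $\Sigma_n$. For almost all choices the $u_j$ are linearly independent. The matrix with columns $v_j$ has rank $p-1$ and kernel spanned by $(1,\dots,1)$. So for large $n$ we have $0<\sigma\lesssim\epsilon_n$ and $V\gtrsim\sigma$, and $|Ut^*|=\sigma$ for a unit vector $t^*$ close to $p^{-1/2}(1,\dots,1)$. On the cap $|t-t^*|\le\sigma$ we get $t_j\gtrsim1$ and $|\tilde u|\lesssim\sigma$.

All terms in \eqref{Pr} are nonnegative, and one of them is $\gtrsim V^2$ on this cap. Indeed, if a proper subspace contains $u_j$, then some $a_i^{(j)}$ has distance at least $d^{-1/2}$ from it. Since $p+m\le d$, we can adjoin the required $m$ principal directions to the $u_j$ one after another in this way. The integral over $t$ is therefore $\gtrsim\sigma^{p-1}\sigma^{-(p+m)}\sigma^2=\sigma^{1-m}\gtrsim1/\epsilon_n$. Thus a fixed bounded set has $\|C_{\ur}\|$-measure $\gtrsim c_n^p/\epsilon_n\ge1/c_n$ for all large $n$.
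\end{proof}

\begin{corollary}
If $k\ge d-3$, then \eqref{TIF} holds, with both sides absolutely convergent, for all sets with positive reach and all bounded Borel functions $h$ with bounded support. If $d\le3$, then {\rm (F)} and {\rm (N)} always hold. For $k\le d-4$, the right-hand side of \eqref{TIF} need not converge absolutely for such $h$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{Main} with Proposition~\ref{Pfinite}. For (N), use Proposition~\ref{Psard} below with $\ell=1$ and $k=0$.
\end{proof}

Both parts of Theorem~\ref{Sharp} come from one construction.

\begin{lemma}\label{LKauf}
Let $n\ge5$. There are $f,g\in C^2(\R^n)$ with bounded derivatives up to order two, and a closed set $G\subset\R^n$ of positive measure, such that for each $\zeta\in G$ the map $F_\zeta(\xi):=(f(\xi),g(\xi-\zeta))$ has the following properties.
\begin{enumerate}
\item For every $\xi\in\R^n$, we have $\nabla f(\xi)=0$ or $\nabla g(\xi-\zeta)=0$.
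\item If $s$ and $t$ are irrational, then $F_\zeta^{-1}(s,t)$ is a single point if $(s,t)\in(0,1)^2$, and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ put $K_j:=4n(j+1)^2$ and $N_j:=K_j^5$, and define
$$\lambda_1:=1,\quad\lambda_{j+1}:=\frac{\lambda_j}{K_jN_{j+1}},\qquad c_1:=c_2:=1,\quad c_{j+2}:=c_jN_j^{-n}.$$
A {\it $j$-cell} is a cube $\lambda_j(y+[0,1]^n)$ with $y\in\Z^n$. Its {\it core} is $\lambda_j(y+[K_j^{-1},1-K_j^{-1}]^n)$. A {\it $(j+1)$-block} is a cube $\lambda_j(y+[0,K_j^{-1}]^n)$ with $y\in\Z^n$, and the only $1$-block is $[0,N_1]^n$. Each $j$-block consists of $N_j^n$ $j$-cells, which we label with the digits $0,\dots,N_j^n-1$. All $1$-blocks and $2$-blocks are called {\it admissible}. A $(j+2)$-block is admissible if it lies in the core of a cell of an admissible $j$-block. Let $U_j$ be the union of the admissible $j$-blocks. Thus $U_{j+2}\subset U_j$.

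Define $\psi_j:=0$ outside $U_j$. On a cell with digit $i$ of an admissible $j$-block, let $\psi_j$ be $iN_j^{-n}$ times a smooth cut-off function which is supported in the open cell and equals $1$ near the core. We can arrange that the derivatives of $\psi_j$ of order at most two are $\lesssim(K_j/\lambda_j)^2$. Put
$$f:=\sum_{j\text{ odd}}c_j\psi_j,\qquad g:=\sum_{j\text{ even}}c_j\psi_j.$$
The numbers $b_j:=c_j(K_j/\lambda_j)^2$ satisfy
$$\frac{b_{j+2}}{b_j}=N_j^{-n}\Big(\frac{K_{j+2}}{K_j}\Big)^2(K_jN_{j+1}K_{j+1}N_{j+2})^2=(1+o(1))K_j^{24-5n}\to0.$$
So both series converge uniformly together with their first two derivatives. Let
$$G:=\bigcap_{j\ge1}\lambda_j\big(\Z^n+[2K_j^{-1},1-2K_j^{-1}]^n\big).$$
Then $G=-G$, and $G\cap[0,1]^n$ has measure at least $1-\sum_j4n/K_j>0$.

Fix $\zeta\in G$. From now on, translate all cells, cores, blocks, sets $U_j$ and functions $\psi_j$ with even index $j$ by $\zeta$. Since $\pm\zeta\in G$, every $(j+1)$-block now lies in the core of a $j$-cell, and every $j$-cell contains exactly one $(j+1)$-block.

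Let $T_j$ be the part of $U_j$ outside the cores of the $j$-cells. Outside $T_j$, the function $\psi_j$ has zero gradient and rational values. For $i>j$ we have $U_i\subset U_{j+1}\cup U_{j+2}$, and this set is covered by cores of $j$-cells. Hence $T_j\cap U_i=\emptyset$ for $i>j$. In particular the $T_j$ are pairwise disjoint, which gives (1).

Suppose that both coordinates of $F_\zeta(\xi)$ are irrational. If $\xi\in T_j$ for some $j$, then the series whose indices have the other parity is a finite sum of rational numbers, which is impossible. So all terms of both series are rational, and each series has infinitely many nonzero terms. It follows that, for every $j$, the point $\xi$ lies in the core of a cell $Q_j$ of an admissible $j$-block. If $i_j$ is the digit of $Q_j$, then
\begin{equation}\label{digits}
F_\zeta(\xi)=\Big(\sum_{j\text{ odd}}i_jc_{j+2},\ \sum_{j\text{ even}}i_jc_{j+2}\Big)\in[0,1]^2.
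\end{equation}
The digits determine $\xi$, because $Q_{j+1}$ is the cell with digit $i_{j+1}$ of the unique $(j+1)$-block in $Q_j$. Conversely, for any sequence of digits this rule produces nested cells of admissible blocks, and their common point satisfies \eqref{digits}. An irrational number in $(0,1)$ has exactly one expansion of either of the two forms in \eqref{digits}. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Let $X_j$ be a $C^2$ submanifold of positive codimension. Then $\Ha^d(X_j)=0$, so $\|C_{\ur}\|=0$ if $r_j=d$. If $r_j<d$, a nonzero term in \eqref{Pr} must have in $I_j$ all indices $i$ with $\alpha^{(j)}_i=0$. The corresponding principal directions and $u_j$ span the normal space of $X_j$ at $x_j$. Hence $P_{\ur}=0$ whenever two of these normal spaces have a line in common. The graphs used below have positive reach, since $f$ and $g$ have bounded second derivatives. All sets $X_j$ not mentioned are taken to be $\R^d$.

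(i) Let $n:=d-k-2\ge5$ and fix $\zeta\in G$. In $\R^n\times\R^2\times\R^k$ put
$$X_1:=\R^n\times\{0\}\times\R^k,\qquad X_2:=\operatorname{graph}F_\zeta\times\R^k.$$
By property (1), every normal space of $X_2$ contains $e_{n+1}$ or $e_{n+2}$. Both vectors are normal to $X_1$, so all $\|C_{\ur}\|$ vanish. For $z_2=(z',z'',z''')$ we have
$$Z(z)=\big(z'+F_\zeta^{-1}(-z'')\big)\times\{0\}\times\R^k.$$
By property (2), this is a $k$-dimensional affine subspace for almost all $z$ with $-z''\in(0,1)^2$, and it is empty for almost all other $z$. The $k$th curvature measure of such a subspace is nonnegative, and its spatial marginal is $\Ha^k$ restricted to the subspace. So the left-hand side of \eqref{TIF} is positive for the indicator function of $\{|\ux|\le R\}$, if $R$ is large.

(ii) Let $n:=5$. In $\R^n\times\R\times\R^k$ put
$$X_1:=\R^n\times\{0\}\times\R^k,\quad X_2:=\operatorname{graph}f\times\R^k,\quad X_3:=\operatorname{graph}g\times\R^k.$$
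Write $\xi_j$ for the $\R^n$-component of $x_j$, and let $A$ be the set of all $(\ux,u)\in M\times S^{d-1}$ with $|\ux|\le R$ and $\xi_2-\xi_3\in G$. On $A$, by property (1), $X_1$ has the same normal line as $X_2$ or $X_3$. Thus $\|C_{\ur}\|(A)=0$ for all $\ur$. Write $z_j=(z_j',z_j'',z_j''')$. Only those $z$ with $\zeta:=z_3'-z_2'\in G$ contribute to the left-hand side, and for them
$$Z(z)=\big(z_2'+F_\zeta^{-1}(-z_2'',-z_3'')\big)\times\{0\}\times\R^k.$$
Since $G$ has positive measure, we conclude as in (i).
\end{proof}

\section{Proof of Theorem~\ref{Main}}

Consider the joint normal bundle
$$\cJ:=\{(\ux,u)\in M\times S^{d-1}:u\in\Nor(X_1,x_1)+\dots+\Nor(X_q,x_q)\},$$
in which we include the points of osculation. All measures $\|C_{\ur}\|$ are concentrated on $\cJ$. For $A\subset\R^{qd}\times S^{d-1}$ write $A_z:=\{(x,u):(x^z,u)\in A\}$. We first show that \eqref{TIF} always holds on $\cJ$. After that we show that $|C_k|(Z(z),\cdot)$ is concentrated on $\cJ_z$ for almost all $z$.

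\begin{proposition}\label{Pjoint}
Let $q$, $d$ and $k$ be arbitrary, and let $h$ be a Borel function which is $\|C_{\ur}\|$-integrable for all $\ur\in R_k$. Then \eqref{TIF} holds for $h\I_{\cJ}$, and its left-hand side converges absolutely.
\end{proposition}

\begin{proof}
For $n\in\mathbb N$ let $\cJ^n$ be the closed set of all $(\ux,u)\in\cJ$ for which $u=\sum_jw_j$ with some $w_j\in\Nor(X_j,x_j)$ satisfying $\sum_j|w_j|\le n$. Let $A\subset\cJ^n$ be a bounded Borel set and let $0<\tau<\rho/n$. For $(x,u)\in A_z$ and $x'\in Z(z)$, summation of \eqref{reach} gives $u\cdot(x'-x)\le n|x'-x|^2/(2\rho)$. Hence
$$|x+su-x'|^2\ge s^2+(1-sn/\rho)|x'-x|^2,\qquad s>0.$$
So $x$ is the unique nearest point of $x+su$ in $Z(z)$ for $s<\rho/n$. In particular, the map $(\ux,u,s)\mapsto(x_1+su,\pi\ux)$ is injective on $A\times(0,\tau]$. Its image $A^\tau\subset\R^{qd}$ is a bounded Borel set, whose volume we compute in two ways.

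By \eqref{Steiner}, the section of $A^\tau$ at $z$ has volume $\sum_k\kappa_{d-k}\tau^{d-k}C_k(Z(z),A_z)$. Taking $d$ different values of $\tau$, we see that each function $z\mapsto C_k(Z(z),A_z)$ is Borel and integrable. Moreover,
\begin{equation}\label{vol1}
\Ha^{qd}(A^\tau)=\sum_{k=0}^{d-1}\kappa_{d-k}\tau^{d-k}\int C_k(Z(z),A_z)\,dz.
\end{equation}

For the second computation let $\Theta$ be the disjoint union of the $\Theta_J$. Put $w_j:=\sigma t_ju_j$ for $j\in J$ and $w_j:=0$ otherwise. In this way the points $(\theta,\sigma)\in\Theta\times(0,\infty)$ correspond bijectively to the pairs $(\ux,\uw)$ with $\ux\in M$ and $0\neq\uw\in\Nor(M,\ux)$. Define
$$\Psi(\theta,\sigma):=(x_1+\sigma\tilde u,\pi\ux)=\Big(x_1+\sum_jw_j,\ \pi\ux\Big).$$

To find the Jacobian of $\Psi$ on $\Theta_J\times(0,\infty)$, use first the variables $s_j:=\sigma t_j$ in place of $(t,\sigma)$. The differential then has the form considered in Lemma~\ref{Ldet}. For $j\in J$, the basis consists of the vectors $a_i^{(j)}$, with $(\alpha,\gamma)=(\alpha_i^{(j)},s_j\beta_i^{(j)})$, and of $u_j$, with $(\alpha,\gamma)=(0,1)$. For $j\notin J$, the basis is arbitrary and $(\alpha,\gamma)=(1,0)$. A nonzero term of $D_0$ contains all $u_j$ with $j\in J$, and no vector belonging to an index $j\notin J$. Returning to $(t,\sigma)$ contributes the factor $\sigma^{|J|-1}$. Thus the Jacobian is $|D|$, where
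$$D(\theta,\sigma):=\sum_{k=0}^{d-1}\sigma^{d-1-k}P_k(\theta),\qquad P_k:=\sum_{\ur\in R_k,\ J(\ur)=J}P_{\ur}\quad\text{on }\Theta_J.$$
The last part of Lemma~\ref{Ldet} shows that $D\ge0$ if $\sum_j|w_j|<\rho$.

Let $\Theta(A)$ be the set of $\theta$ with $\tilde u\ne0$ and $(\ux,\tilde u/|\tilde u|)\in A$, and let
$$B:=\{(\theta,\sigma):\theta\in\Theta(A),\ \sigma|\tilde u|\le\tau\}.$$
Then $\Psi(B)=A^\tau$. The fibre of $\Psi|_B$ over $(x_1+su,\pi\ux)$ corresponds to the {\it convex} set
$$\{\uw\in\Nor(M,\ux):w_1+\dots+w_q=su\}.$$
By the area formula almost every fibre is countable, and hence it is a single point. (This replaces the uniqueness results in \cite{Z99} and \cite[Lemma~2.2]{HR}.) Consequently $\Ha^{qd}(A^\tau)=\int_B|D|$, and $D=0$ almost everywhere on the union of the other fibres. If the fibre is a single point, then $\sum_j|w_j|\le ns<\rho$ because $A\subset\cJ^n$. So $D\ge0$ almost everywhere on $B$. Substituting $s=\sigma|\tilde u|$ and writing $p_k:=|\tilde u|^{-(d-k)}P_k$, we obtain
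$$\Ha^{qd}(A^\tau)=\int_{\Theta(A)}\int_0^\tau\sum_{k=0}^{d-1}s^{d-1-k}p_k(\theta)\,ds\,\nu(d\theta),$$
with an almost everywhere nonnegative integrand. All norms on the polynomials of degree less than $d$ are equivalent, so each $p_k$ is integrable over $\Theta(A)$. We may therefore integrate term by term. Comparison with \eqref{vol1} for all small $\tau$ yields
\begin{equation}\label{key}
\int C_k(Z(z),A_z)\,dz=\frac1{\omega_{d-k}}\int_{\Theta(A)}p_k\,d\nu=:\Gamma(A).
\end{equation}
We have $|\Gamma(A)|\le\sum_{\ur\in R_k}\|C_{\ur}\|(A)$, and $\Gamma(A)=\sum_{\ur\in R_k}C_{\ur}(A)$ if this bound is finite.

It remains to control the total variation. On a fixed bounded Borel set $A^0\subset\cJ^n$, the finite signed measures $\mu_z(A):=C_k(Z(z),A_z)$ depend on $z$ in a Borel way. Their densities with respect to $|\mu_z|$ can be chosen jointly Borel, as limits of ratios along a refining sequence of finite partitions. Since $\mu_z$ is carried by $\{\pi\ux=z\}$, there is a single Borel set $A^+\subset A^0$ such that every $\mu_z$ is nonnegative on $A^+$ and nonpositive on $A^0\setminus A^+$. Now \eqref{key} gives, for Borel sets $A\subset A^0$,
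$$\int|\mu_z|(A)\,dz=\Gamma(A\cap A^+)-\Gamma(A\setminus A^+)\le\sum_{\ur\in R_k}\|C_{\ur}\|(A).$$
The set $\cJ$ is a countable disjoint union of sets like $A^0$. The assertion follows by approximating $h$ with simple functions and using dominated convergence.
\end{proof}

Call $\ux\in M$ {\it tame} if $L(\ux)\cap e^\perp=\{0\}$ for some unit vector $e\in H$. This is the case if $\dim L(\ux)\le1$, and also if $L(\ux)$ contains no line. The condition is open in $(\ux,e)$. So the tame points form a relatively open subset of $M$, and $e$ can be taken from a fixed countable dense set $\mathcal E=-\mathcal E$ of unit vectors of $H$.

\begin{proposition}\label{Psum}
For almost all $z$, the set
$$B(z):=\{(x,u)\in\nor Z(z):x^z\text{ is tame and }(x^z,u)\notin\cJ\}$$
satisfies $|C_k|(Z(z),B(z))=0$ for $k=0,\dots,d-1$.
\end{proposition}

\begin{proof}
The function $\phi(y,z):=\dist(y,Z(z))\in[0,\infty]$ is lower semicontinuous. For $e\in\mathcal E$ let $N_e$ be the set of all $(y,z)$ with $\phi(y,z)<\infty$ and
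$$\lim_{\sigma\downarrow0}\frac{\phi(y,z+\sigma\pi e)-\phi(y,z)}{\sigma}=-\infty.$$
This is a Borel set, because the functions $\sup_{0<\sigma<1/i}(\phi(y,z+\sigma\pi e)+n\sigma)$ are lower semicontinuous. By Lemma~\ref{LSaks} and Fubini's theorem, $N:=\bigcup_{e\in\mathcal E}N_e$ is a null set. We claim that
\begin{equation}\label{claim}
(x+su,z)\in N\qquad\text{if }(x,u)\in B(z)\text{ and }0<s<\delta(Z(z),x,u).
\end{equation}

Put $y:=x+su$ and $\ux:=x^z$, and choose $e\in\mathcal E$ with $L(\ux)\cap e^\perp=\{0\}$. The orthogonal complement of $\Delta+\R e$ is $H\cap e^\perp$. By \eqref{section}, the set
$$Y:=M\cap(\ux+\Delta+\R e)$$
has positive reach at $\ux$, and $\Nor(Y,\ux)\subset\Nor(M,\ux)+H$. The vector $a:=(u,0,\dots,0)$ is not in $\Nor(M,\ux)+H$, since otherwise adding its components would give $(\ux,u)\in\cJ$.

For each $n\in\mathbb N$ we can therefore separate $a$ strictly from the closed convex set $\Nor(Y,\ux)+[-n,n]e$. After scaling, this gives $v\in\Tan(Y,\ux)$ with
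$$u\cdot v_1=1,\qquad|e\cdot v|<1/n.$$
For small $t\ge0$ let $\gamma(t):=\Pi_Y(\ux+tv)$ and $\vartheta(t):=e\cdot(\gamma(t)-\ux)$. The function $\vartheta$ is continuous, $\vartheta(0)=0$, and the first component $\gamma_1(t)$ lies in $Z(z+\vartheta(t)\pi e)$. By \eqref{curve}, there is a $t_n>0$ such that $|\vartheta(t)|\le t/n$ and $|y-\gamma_1(t)|\le s-t/2$ for $0<t\le t_n$. Since $s=\phi(y,z)$, for these $t$ we get
$$\phi(y,z+\vartheta(t)\pi e)\le\phi(y,z)-\frac t2\le\phi(y,z)-\frac n2|\vartheta(t)|.$$
The first inequality shows that $\vartheta(t)\ne0$. Hence $\vartheta$ has a constant sign $\epsilon_n$ on $(0,t_n]$, and it takes all sufficiently small values of this sign. Thus
$$\phi(y,z+\sigma\epsilon_n\pi e)\le\phi(y,z)-\frac n2\sigma\qquad\text{for all small }\sigma>0.$$
One of the two signs occurs for infinitely many $n$. So $(y,z)\in N_e\cup N_{-e}$, which proves \eqref{claim}.

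For almost all $z$, the set $\{y:(y,z)\in N\}$ is null. Fix such a $z$, and let $A\subset B(z)$ be a bounded Borel set on which $\delta(Z(z),\cdot)$ has a positive lower bound. By \eqref{claim}, the left-hand side of \eqref{Steiner} vanishes for all small $\tau$. Hence $C_k(Z(z),A)=0$ for all $k$ and all such $A$, and the assertion follows.
\end{proof}

\begin{proposition}\label{Psard}
Let $\ell\ge1$ and $k\ge0$ be integers with
$$d-k\le2\ell+\Big\lceil\frac{\ell}{q-1}\Big\rceil.$$
Then $\Ha^k(\{x\in Z(z):\dim L(x^z)\ge\ell\})=0$ for almost all $z$.
\end{proposition}

\begin{proof}
Fix $\ux^0\in M$ and linearly independent vectors $\uw^1,\dots,\uw^\ell\in L(\ux^0)$. Let $V\subset H$ be their span, and let $W\subset\R^d$ be the span of all their components $w^i_j$. Since $V\subset H\cap W^q$, we have $\ell\le(q-1)\dim W$. Therefore $\dim W^\perp\le k+2\ell$.

For $\epsilon\in(0,1)$ let $E$ be the compact set of all $\ux\in M$ with $|\ux-\ux^0|\le\epsilon$ such that, for each $i$, the cone $L(\ux)$ contains a vector at distance at most $\epsilon$ from $\uw^i$. The constants below depend on the $\uw^i$ and on $\rho$, but not on $\epsilon$.

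Let $\ux,\ux'\in E$ and $\uxi:=\ux'-\ux$, and let $\eta$ be the orthogonal projection of $\uxi$ to $H$. Apply \eqref{reach} at $x_j$ and at $x_j'$ to the components of the vectors close to $\uw^i$. This gives
\begin{equation}\label{est1}
|\xi_j\cdot w_j^i|\lesssim\epsilon|\xi_j|+|\xi_j|^2\lesssim\epsilon|\uxi|.
\end{equation}
The vectors close to $\uw^i$ lie in $H$, so they have the same scalar product with $\uxi$ as with $\eta$. Summing \eqref{reach} over $j$ before replacing them by $\uw^i$, we thus also get
\begin{equation}\label{est2}
|\eta\cdot\uw^i|\lesssim\epsilon|\eta|+|\uxi|^2.
\end{equation}

Suppose now that $\pi\uxi\in\pi V$, that is, $\eta\in V$, and let $\epsilon$ be sufficiently small. Then \eqref{est2} implies $|\pi\uxi|\lesssim|\eta|\lesssim|\uxi|^2$. It follows that $|\xi_j-\xi_1|\lesssim\epsilon|\uxi|$ for all $j$, and hence $|\uxi|\lesssim|\xi_1|$. By \eqref{est1}, we obtain $|\xi_1\cdot w_j^i|\lesssim\epsilon|\xi_1|$ for all $i$ and $j$. So the projection of $\xi_1$ to $W$ has length at most $|\xi_1|/2$. If $P$ denotes the orthogonal projection to $W^\perp$, we have shown that
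$$|\ux'-\ux|\lesssim|Px_1'-Px_1|,\qquad|\pi\ux'-\pi\ux|\lesssim|Px_1'-Px_1|^2.$$

Hence, for each coset $\Lambda$ of the $\ell$-dimensional space $\pi V$, the map $\ux\mapsto Px_1$ is bi-Lipschitz from $E\cap\pi^{-1}\Lambda$ onto a compact subset of $W^\perp$. We regard $W^\perp$ as a subspace of $\R^{k+2\ell}$. Under this identification $\pi$ becomes a map as in Lemma~\ref{LSard}. Therefore $\Ha^k(E\cap\pi^{-1}(z))=0$ for $\Ha^\ell$-almost all $z\in\Lambda$. The function $z\mapsto\Ha^k_\infty(E\cap\pi^{-1}(z))$ is upper semicontinuous, so by Fubini's theorem it vanishes for almost all $z\in\R^{(q-1)d}$.

Finally, the tuples $(\ux^0,\uw^1,\dots,\uw^\ell)$ form a separable metric space. Each tuple has a neighbourhood whose base points lie in its set $E$. So countably many of the sets $E$ cover $\{\ux\in M:\dim L(\ux)\ge\ell\}$.
\end{proof}

We can now finish the proof of Theorem~\ref{Main}. In case (c), suppose that $\pm\uw\in L(\ux)$. Then all components of $\uw$ except at most one vanish. Their sum is zero, so $\uw=0$, and $L(\ux)$ contains no line. In case (d) we have $\dim L(\ux)\le1$. In both cases every point of $M$ is tame.

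In cases (a) and (b), the condition of Proposition~\ref{Psard} holds with $\ell=2$. A point which is not tame has $\dim L(\ux)\ge2$. By Proposition~\ref{Psard} and Lemma~\ref{Lnull}, for almost all $z$ the measure $|C_k|(Z(z),\cdot)$ vanishes on the set of $(x,u)$ for which $x^z$ is not tame.

In all four cases, Proposition~\ref{Psum} now shows that $|C_k|(Z(z),\cdot)$ is concentrated on $\cJ_z$ for almost all $z$. Replacing $h$ by $h\I_{\cJ}$ therefore changes neither side of \eqref{TIF}, and the theorem follows from Proposition~\ref{Pjoint}.\qed

\end{document}
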